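\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\CX}{\mathcal X}
\newcommand{\CV}{\mathcal V}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\Colors}{\mathcal C}
\newcommand{\pDiv}{\mathcal D}
\newcommand{\pFan}{\mathcal S}
\newcommand{\shift}{\overline{\rho}}
\newcommand{\oD}{\overline{D'}}
\DeclareMathOperator{\TV}{\mathbb{TV}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\GL}{GL}

\begin{document}

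\title{From colored to divisorial fans via valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann, Kiritchenko and Petersen showed that a spherical embedding of
minimal rank, viewed as a variety with torus action, has a divisorial fan
made of slices and shifts of its colored fan. We give a short proof. The
coordinate rings of the charts are read off from invariant valuations, and
positivity follows by translating the colors. Minimal rank is needed only to
see that the Weyl group supplies enough charts. For an arbitrary spherical
embedding, the same formula holds with the Weyl group replaced by a suitable
finite subset of the acting group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
All varieties and groups are defined over $\C$. A normal variety with an
effective torus action is described by a divisorial fan \cite{AH,AHS}, a
finite collection of divisors with polyhedral coefficients on a model of the
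quotient. An embedding $X$ of a spherical homogeneous space $G/H$, with $G$
connected and reductive, is described by a colored fan \cite{LV,Knop}. The
torus
\[
\TT:=H'/H,\qquad\text{where } H':=H\cdot N_G(H)^\circ,
\]
acts on $X$ from the right, so both descriptions apply to $X$. Altmann,
Kiritchenko and Petersen \cite{AKP} showed how to obtain the first from the
second when $G/H$ has \emph{minimal rank}, i.e.\ when
$\rk(G/H)=\rk G-\rk H$. The aim of this paper is a simpler proof of their
theorem.

\subsection{}\label{intro:setup}
Fix a Borel subgroup $B$ with $BH$ open in $G$, a maximal torus
$T\subseteq B$, and its Weyl group $W$. Let $\CX,\CX'$ be the weight
lattices of $G/H$ and $G/H'$, let $\CV,\CV'$ be their valuation cones, and let
$N$ be the lattice of one-parameter subgroups of $\TT$. There is an exact
sequence
\[
0\to N\to\CX^*\stackrel{p}{\longrightarrow}\CX'^{*}\to 0 .
\]
We fix a retraction $s^*:\CX^*\to N$ and use it to identify each fiber of
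$p_\Q$ with $N_\Q$. The colors $D\in\Colors$ of $G/H$ correspond bijectively
to the colors $D'$ of $G/H'$. We put $\shift(D'):=s^*(\rho_D)$, where
$\rho_D\in\CX^*$ is given by the valuation of $D$. These notions are recalled
in Section~\ref{sec:sph}.

Let $\Sigma^X$ be the colored fan of $X$, and let $\Sigma_Y$ be a fan with
support $\CV'$ such that
\begin{equation}\label{eq:image}
p(C\cap\CV)\text{ is a union of cones of }\Sigma_Y
\quad\text{for all }(C,\CF_C)\in\Sigma^X .
\end{equation}
The \emph{image fan} of \cite{AKP} is the coarsest such fan, but any other
will do as well. Let $Y$ be the toroidal embedding of $G/H'$ defined by
$\Sigma_Y$. Its $G$-stable prime divisors $D_a$ correspond to the primitive
ray generators $a\in\Sigma_Y(1)$. For $(C,\CF_C)\in\Sigma^X$ and $g\in G$ put
\[
\pFan(C,g):=\sum_{a\in\Sigma_Y(1)}\!\big(C\cap p^{-1}(a)\big)\otimes D_a
+\sum_{D\in\Colors}\big(\shift(D')+(C\cap N_\Q)\big)\otimes\oD
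+\sum_{D\in\Colors\setminus\CF_C}\!\emptyset\otimes g\oD .
\]
Since $T$ preserves the colors, $\pFan(C,w)$ makes sense for $w\in W$.

\begin{theorem}[{\cite[Theorem 1.1]{AKP}}]\label{thm:main}
Let $G/H$ be of minimal rank. Then $X=\TV(\pFan)$ for a divisorial fan
$\pFan$ on $(Y,N)$ whose maximal cells are the $\pFan(C,w)$, where $C$ runs
through the maximal colored cones of $\Sigma^X$ and $w$ runs through $W$.
\end{theorem}

As stated, this fails beyond minimal rank \cite[Example 7.3]{AKP}, and the
authors ask for a generalization. Our proof yields one without extra work.
The open set $Y^\circ:=Y\setminus\bigcup_{D\in\Colors}\oD$ meets every
$G$-orbit of $Y$, so finitely many of its translates cover $Y$.

\begin{theorem}\label{thm:general}
Let $G/H$ be any spherical homogeneous space, and let $R\subseteq G$ be a
finite set with $Y=\bigcup_{g\in R}gY^\circ$. Then $X=\TV(\pFan)$ for a
divisorial fan $\pFan$ on $(Y,N)$ whose maximal cells are the $\pFan(C,g)$
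with $C\in\Sigma^X$ maximal and $g\in R$.
\end{theorem}

\subsection{}
The proof in \cite{AKP} starts with toroidal $X$. It describes one open set
as a toric downgrade, glues its $W$-translates, and finds the shifts
$\shift(D')$ from a vector bundle attached to $G/H\to G/H'$. The general case
is then reached by contraction, which requires a study of the graph of
$B$-orbits in $G/H$. We need none of these steps. A $\TT$-homogeneous rational
function on $X$ is a $B$-eigenfunction times a function on $Y$. Writing down
when such a product is regular on a standard affine chart of $X$ gives the
formula for $\pFan(C,g)$ at once, for every $g$ and with or without colors.
Positivity comes from Farkas' lemma and the fact that a color is linearly
equivalent to its translates.

The ingredients have the following origins. Describing charts by valuations
is the method of Luna and Vust \cite{LV,Knop}. It was related to polyhedral
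divisors by Timashev \cite{Tim08} for torus actions of complexity one, and by
Langlois \cite{Lan} for $G$-varieties with spherical orbits, where the base is
a quotient by $G$. Langlois and Perepechko \cite{LP} compare colored cones
with polyhedral divisors for semidirect products of $\mathrm{SL}_2$ and a
torus. Our semiampleness argument is modeled on Brion's criterion for global
generation on spherical varieties \cite{Bri89}. The one lemma that uses
minimal rank is due to Ressayre \cite[Proposition 2.4]{Res} and to
\cite[Proposition 3.7]{AKP}; we include a direct proof. No result of
\cite{AKP} is used.

\subsection{}
Sections~\ref{sec:pdiv} and~\ref{sec:sph} collect the definitions and the
standard facts that we need. Section~\ref{sec:charts} computes the coordinate
rings, and Section~\ref{sec:pos} establishes positivity. Both theorems are
deduced in Section~\ref{sec:end}. In Section~\ref{sec:ex} we apply
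Theorem~\ref{thm:general} to the counterexample from \cite{AKP}.

\section{Polyhedral divisors and their gluing}\label{sec:pdiv}

\subsection{P-divisors}
We follow the conventions of \cite[Section 2]{AKP}. Let $M$ be the lattice
dual to $N$, and let $\sigma\subseteq N_\Q$ be a pointed polyhedral cone.
Consider a formal sum $\pDiv=\sum_Z\Delta_Z\otimes Z$ over the prime divisors
of a normal variety $Y$. Each $\Delta_Z$ is either empty or a polyhedron with
tail cone $\sigma$, and almost all of them equal $\sigma$. Summands
$\sigma\otimes Z$ may be omitted, and $\emptyset+\Delta=\emptyset$. The
\emph{locus} of $\pDiv$ is $L=Y\setminus\bigcup_{\Delta_Z=\emptyset}Z$. For
$u\in\sigma^\vee\cap M$ we have the $\Q$-divisor
$\pDiv(u)=\sum_Z\min\langle u,\Delta_Z\rangle Z$ on $L$, and we set
\[
A(\pDiv):=\bigoplus_{u\in\sigma^\vee\cap M}
\Gamma\big(L,\CO(\pDiv(u))\big)\,\chi^u\subseteq\C(Y)[M],
\qquad \TV(\pDiv):=\Spec A(\pDiv).
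\]
We call $\pDiv$ a \emph{p-divisor} if every $\pDiv(u)$ is $\Q$-Cartier and
semiample on $L$, and big for $u$ in the interior of $\sigma^\vee$. Here big
means that sufficiently divisible multiples map $L$ birationally onto its
image.

\subsection{Divisorial fans}
Inclusions and intersections of such sums are taken coefficientwise. If
$\pDiv'\subseteq\pDiv$, then $A(\pDiv)\subseteq A(\pDiv')$, and $\pDiv'$ is a
\emph{face} of $\pDiv$ if $\TV(\pDiv')\to\TV(\pDiv)$ is an open embedding. A
\emph{divisorial fan} $\pFan$ is a finite set of p-divisors, closed under
intersection, in which $\pDiv\cap\pDiv'$ is always a face of $\pDiv$ and of
$\pDiv'$. Gluing the $\TV(\pDiv)$ along the $\TV(\pDiv\cap\pDiv')$ gives
$\TV(\pFan)$.

\subsection{The base}
One usually requires the base to be semiprojective, i.e.\ projective over an
affine variety. The base in Theorem~\ref{thm:main} is complete, but nothing
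forces it to be projective: for $H=H'$ and $X$ complete and toroidal, the
image fan gives $Y=X$. We therefore leave this requirement out of the
definition. Proposition~\ref{prop:proper} shows that all our loci are proper
over affine varieties, and semiprojective if $Y$ is projective. By the
equivariant Chow lemma \cite{Sum}, $Y$ can be made projective by refining
$\Sigma_Y$.

\section{Spherical embeddings}\label{sec:sph}

\subsection{Valuations and colored fans}\label{sub:LV}
For $m\in\CX$, let $f_m\in\C(G/H)$ be the unique $B$-eigenfunction of weight
$m$ with value $1$ at the base point. Then $f_mf_{m'}=f_{m+m'}$. The rank of
$G/H$ is the rank of $\CX$. A $\Q$-valued valuation $v$ of $\C(G/H)$ defines
the linear form $m\mapsto v(f_m)$ on $\CX$. In particular, each \emph{color}
$D$, i.e.\ each of the finitely many $B$-stable prime divisors of $G/H$,
defines an element $\rho_D\in\CX^*$. We use the following standard facts; see
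\cite[Sections 1--5]{Knop} and, for (S4), \cite[Section 29]{Tim11}. The
relative interior of a cone $C$ is denoted by $C^\circ$.

\begin{enumerate}
\item[(S1)] A $G$-invariant valuation is determined by its linear form. These
forms make up a polyhedral cone $\CV\subseteq\CX^*_\Q$.
\item[(S2)] The colored fan $\Sigma^X$ has one member $(C,\CF_C)$ for each
$G$-orbit $O_C\subseteq X$. The cone $C$ is pointed and is spanned by the
linear forms of the $B$-stable prime divisors containing $O_C$, and $\CF_C$ is
the set of colors among them. A face of $C$ belongs to $\Sigma^X$ if its
relative interior meets $\CV$. Each $v\in\CV$ lies in $C^\circ$ for at most
one member of $\Sigma^X$.
\item[(S3)] The union $X_C$ of the orbits whose closure contains $O_C$ is
open, and these are the orbits of the faces of $(C,\CF_C)$ in $\Sigma^X$. The
open subset
\[
U_C:=X_C\setminus\bigcup_{D\notin\CF_C}\overline D
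\]
is affine, and $GU_C=X_C$. A valuation $v\in\CV$ has a center on $X_C$ if and
only if $v\in C$.
\item[(S4)] The toroidal embedding $Y$ is complete, and no $\oD$ contains a
$G$-orbit. The orbit $O_\tau$ of $\tau\in\Sigma_Y$ has codimension $\dim\tau$,
and it lies in $D_a$ if and only if $a\in\tau$. The valuation $\ord_{D_a}$ has
linear form $a$.
\end{enumerate}

\subsection{The torus}\label{sub:torus}
The map $\phi:G/H\to G/H'$ is a principal $\TT$-bundle. We say that
$f\in\C(G/H)$ has degree $u\in M$ if $f(gtH)=u(t)f(gH)$ for $t\in\TT$. As
$\TT$ commutes with $B$, every $f_m$ is homogeneous. By
\cite[Section 4.3]{Bri97} (see also \cite[Theorems 4.4 and 6.1]{Knop}), taking
degrees gives an exact sequence $0\to\CX'\to\CX\to M\to0$, dual to the one in
(\ref{intro:setup}), and
\[
\CV=p^{-1}(\CV').
\]
Let $s:M\to\CX$ be dual to $s^*$. The rational functions of degree $u$ are
then the products $h\,f_{s(u)}$ with $h\in\C(Y)$.

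By (S1), the restriction of $v\in\CV$ to $\C(Y)$ is the invariant valuation
$p(v)$. Also by (S1), $\TT$ fixes every $v\in\CV$, since it commutes with $G$
and only rescales the $f_m$. Being connected, $\TT$ preserves each color $D$.
Hence $D=\phi^*D'$ for a color $D'$ of $G/H'$. This is the bijection used in
(\ref{intro:setup}), and $p(\rho_D)=\rho_{D'}$. For $m\in\CX'$ we obtain
\begin{equation}\label{eq:div}
\divisor_Y f_m=\sum_a\langle m,a\rangle D_a
+\sum_{D\in\Colors}\langle m,\rho_D\rangle\oD .
\end{equation}

\subsection{Translates of divisors}\label{sub:translate}
Every Weil divisor $Z$ on $Y$ is linearly equivalent to $gZ$ for all $g\in G$.
Indeed, $G$ is generated by subgroups isomorphic to $\C$ or $\C^*$. The
translates of $Z$ under such a subgroup form a family over an open subset of
$\PP^1$, so they are rationally, i.e.\ linearly, equivalent
\cite[Section 1.6]{Ful}.

\section{Valuations give the charts}\label{sec:charts}

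\subsection{The setup}
We treat the cells and their intersections together. In this section and the
next, $G/H$ is an arbitrary spherical homogeneous space. We fix a finite
non-empty set $I$ of pairs $(C_i,g_i)\in\Sigma^X\times G$ and put
\[
\pDiv=\pDiv_I:=\bigcap_i\pFan(C_i,g_i),\qquad
U=U_I:=\bigcap_i g_iU_{C_i},\qquad
C:=\bigcap_iC_i,\qquad \CF:=\bigcap_i\CF_{C_i}.
\]
The set $U$ is affine because $X$ is separated. The cone $C$ need not belong
to $\Sigma^X$, but it contains $\rho_D$ for all $D\in\CF$. The tail cone of
$\pDiv$ is $\sigma=C\cap N_\Q$, and its locus is
\[
L=Y\setminus\Big(\Theta\cup\bigcup_{a\notin p(C)}D_a\Big),
\qquad\text{where }\
\Theta:=\bigcup_i\bigcup_{D\notin\CF_{C_i}}g_i\oD .
\]
On $L$ we have
\begin{equation}\label{eq:eval}
\pDiv(u)=\sum_{a\in p(C)}\min\big\langle s(u),C\cap p^{-1}(a)\big\rangle D_a
+\sum_{D\in\Colors}\langle s(u),\rho_D\rangle\oD .
\end{equation}

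\subsection{The coordinate ring}
Note that $U^0:=U\cap G/H$ is the preimage of $L^0:=L\cap G/H'$ under $\phi$.

\begin{proposition}\label{prop:ring}
The action of $\TT$ extends from $U^0$ to $U$, and
$h\chi^u\mapsto h\,f_{s(u)}$ is an isomorphism of graded algebras
$A(\pDiv)\to\C[U]$.
\end{proposition}

\begin{proof}
Let $V\subseteq C\cap\CV$ be the union of $\sigma$ and the slices
$C\cap p^{-1}(a)$, $a\in\Sigma_Y(1)$. We claim that
\begin{equation}\label{eq:ring}
\C[U]=\{f\in\C[U^0]\mid v(f)\ge0\text{ for all }v\in V\}.
\end{equation}
By (S3), each $v\in V$ has a center on $X$ that meets every $X_{C_i}$. This
center is $G$-stable, so it meets every $g_iU_{C_i}$. It is irreducible, so it
meets $U$. Hence $v\geq0$ on $\C[U]$. Conversely, a prime divisor of $X$ that
meets $U$ but not $G/H$ is $G$-stable. Its valuation $v$ lies in $C$ by (S3)
and spans a cone of $\Sigma^X$ by (S2). By \eqref{eq:image}, $p(v)$ is zero or
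spans a ray of $\Sigma_Y$, so a positive multiple of $v$ lies in $V$. Since
$U$ is normal, \eqref{eq:ring} follows.

The right hand side of \eqref{eq:ring} is $\TT$-stable by (\ref{sub:torus}).
Thus $\C[U]$ is a graded subalgebra of $\C[U^0]$, and it suffices to test a
homogeneous function $f=h\,f_{s(u)}\neq0$. We have
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{rcll}
v(f)&=&\langle u,v\rangle&\text{for }v\in\sigma,\\
v(f)&=&\ord_{D_a}h+\langle s(u),v\rangle&\text{for }v\in C\cap p^{-1}(a),\\
\divisor f&=&\phi^*\big(\divisor h+\sum_D\langle s(u),\rho_D\rangle D'\big)
&\text{on }G/H.
\end{array}
\]
The first line shows that $v(f)\ge0$ on $\sigma$ if and only if
$u\in\sigma^\vee$. Given this, the second line shows that $v(f)\ge0$ on a
non-empty slice $C\cap p^{-1}(a)$ if and only if $\divisor h+\pDiv(u)$ has a
non-negative coefficient at $D_a$. The third shows that $f\in\C[U^0]$ if and
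only if $\divisor h+\pDiv(u)\ge0$ on $L^0$. Together these conditions say that
$h\chi^u\in A(\pDiv)$.
\end{proof}

\section{Moving the colors gives positivity}\label{sec:pos}

\subsection{Two observations}
The first concerns the fan $\Sigma_Y$, the second the colors.

\begin{lemma}\label{lem:cone}
Let $x\in C$ and $\tau\in\Sigma_Y$ with $p(x)\in\tau^\circ$. Then there is a
cone $C_x\subseteq C$ with $x\in C_x^\circ$ and $\tau\subseteq p(C_x)$.
\end{lemma}

\begin{proof}
We have $x\in\CV$. By (S2), the face of $C_i$ with $x$ in its relative
interior belongs to $\Sigma^X$ and does not depend on $i$. Call it $C_x$. The
set $p(C_x\cap\CV)$ meets $\tau^\circ$, so it contains $\tau$ by
\eqref{eq:image}.
\end{proof}

\begin{lemma}\label{lem:move}
Let $y\in Y$, and let $c_D$ be integers with $c_D\ge0$ for $D\in\CF$. Then
$\sum_Dc_D\oD$ is linearly equivalent to the sum of an effective divisor
avoiding $y$ and a divisor supported on $\Theta$.
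\end{lemma}

\begin{proof}
Choose $g\in G$ with $y\in gY^\circ$. Using (\ref{sub:translate}), replace
$\oD$ by $g\oD$ if $D\in\CF$. Otherwise replace it by $g_i\oD$, for some $i$
with $D\notin\CF_{C_i}$.
\end{proof}

\subsection{The evaluations}
We can now check the conditions on the divisors $\pDiv(u)$.

\begin{proposition}\label{prop:pdiv}
$\pDiv$ is a p-divisor.
\end{proposition}

\begin{proof}
Let $u\in\sigma^\vee\cap M$, and let $O_\tau$ be an orbit meeting $L$. All
rays of $\tau$ lie in $p(C)$, hence so does $\tau$. Pick $b\in\tau^\circ$ and
a point $x$ at which $s(u)$ attains its minimum on $C\cap p^{-1}(b)$. If
$n\in(C+\Q x)\cap N_\Q$, then $x+\varepsilon n\in C\cap p^{-1}(b)$ for small
$\varepsilon>0$, so $\langle u,n\rangle\ge0$. By Farkas' lemma, $u$ extends to
a form $m\in\CX_\Q$ that is non-negative on $C+\Q x$. Thus $m\ge0$ on $C$ and
$\langle m,x\rangle=0$. In particular, $m$ vanishes on the cone $C_x$ of
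Lemma~\ref{lem:cone}.

Choose $k>0$ such that $km\in\CX$ and $k\pDiv(u)$ is integral. Then
$km-ks(u)\in\CX'$, and by \eqref{eq:div} and \eqref{eq:eval} the divisor
$k\pDiv(u)$ is linearly equivalent on $L$ to
\[
\sum_{a\in p(C)}\min\big\langle km,C\cap p^{-1}(a)\big\rangle D_a
+\sum_{D\in\Colors}\langle km,\rho_D\rangle\oD .
\]
The first sum is effective. It avoids $O_\tau$, since for $a\in\tau$ the slice
$C\cap p^{-1}(a)$ meets $C_x$. Lemma~\ref{lem:move} applies to the second sum.
Hence, for every $y\in L\cap O_\tau$, the divisor $k\pDiv(u)$ is linearly
equivalent on $L$ to an effective divisor avoiding $y$. There are finitely
many $\tau$, so a multiple of $\pDiv(u)$ is Cartier and base point free.

Now let $u$ lie in the interior of $\sigma^\vee$, and let $0\neq h\in\C(Y)$.
Write $h=f/f'$ with $f,f'\in\C[U]$. Passing to homogeneous components, we may
assume that both have the same degree $u'$. For large $k$ we have
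$ku-u'\in\sigma^\vee$. By semiampleness, $\C[U]$ contains some $e\ne0$ of
degree $l(ku-u')$ with $l>0$. Then $h=ef(f')^{l-1}/e(f')^{l}$ is a quotient of
two sections of $kl\,\pDiv(u)$. Applying this to finitely many generators of
the field $\C(Y)$ shows that $\pDiv(u)$ is big.
\end{proof}

\subsection{The locus}
By Proposition~\ref{prop:ring}, the ring $A_0:=\Gamma(L,\CO)$ equals
$\C[U]^{\TT}$, so it is finitely generated.

\begin{proposition}\label{prop:proper}
The map $q:L\to\Spec A_0$ is proper and surjective. It is projective if $Y$
is.
\end{proposition}

\begin{proof}
We show that for each $y\in Y\setminus L$ there is an $h\in A_0$ such that
$1/h$ is regular at $y$ and vanishes there.

Suppose that $y$ lies on a component $Z$ of $\Theta$. Some translate $gZ$
avoids $y$, and we take $h$ with $\divisor h=gZ-Z$.

Otherwise $y\in O_\tau$ with $\tau\not\subseteq p(C)$. By
Lemma~\ref{lem:cone}, $\tau^\circ$ is disjoint from $p(C)$. So a point
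$b\in\tau^\circ$ lies outside the cone $p(C)+(-\tau)$. Separating them, we
find $m\in\CX'$ with $m\ge0$ on $p(C)$, $m\le0$ on $\tau$, and
$\langle m,b\rangle<0$. Apply Lemma~\ref{lem:move} to the second sum in
\eqref{eq:div}. This gives a principal divisor $\divisor h$ that is effective
on $L$ and, near $y$, equals the non-zero divisor
$\sum_{a\in\tau}\langle m,a\rangle D_a\le0$. This $h$ is as required.

The relation $(1/h)(y)\cdot h(z)=1$ holds for the points $(y,z)$ on the graph
of $q$. Hence the closure of the graph in $Y\times\Spec A_0$ has no point over
$Y\setminus L$, and the graph is closed. Since $Y$ is complete, $q$ is proper,
and it is projective if $Y$ is. Being dominant, it is surjective.
\end{proof}

\section{Concluding the proof}\label{sec:end}

\subsection{Covering $X$}
From now on, $C$ denotes a cone of $\Sigma^X$ again.

\begin{lemma}\label{lem:cover}
If $Y=\bigcup_{g\in R}gY^\circ$, then $X_C=\bigcup_{g\in R}gU_C$.
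\end{lemma}

\begin{proof}
A point $x\in X_C$ lies in $U:=g_0U_C$ for some $g_0\in G$. Let $L$ be the
locus of $\pFan(C,g_0)$. By Proposition~\ref{prop:proper}, there is a point
$y\in L$ with $h(y)=h(x)$ for all $h\in A_0=\C[U]^\TT$. Choose $g\in R$ with
$y\in gY^\circ$, and choose $h$ with
\[
\divisor_Yh=\sum_{D\notin\CF_C}\big(g\oD-g_0\oD\big).
\]
Then $h\in A_0$ and $h(x)=h(y)\ne0$. For $D\notin\CF_C$, however, $h$ vanishes
on $U\cap gD$ and hence on $U\cap g\overline D$. So $x$ lies on none of these
$g\overline D$, i.e.\ $x\in gU_C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $\pFan$ consist of all $\pDiv_I$, where $I$ is a non-empty set of pairs
$(C,g)$ with $C$ maximal and $g\in R$. These are p-divisors by
Proposition~\ref{prop:pdiv}. Proposition~\ref{prop:ring} identifies
$\TV(\pDiv_I)$ with $U_I$ by a formula that does not depend on $I$. Therefore
the map $\TV(\pDiv_I\cap\pDiv_J)\to\TV(\pDiv_I)$ is the open embedding
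$U_I\cap U_J\subseteq U_I$. So $\pFan$ is a divisorial fan, and $\TV(\pFan)$
is the union of the $U_I$ in $X$. By Lemma~\ref{lem:cover}, this union is $X$.

It remains to see that each $\pFan(C,g)$ is maximal in $\pFan$. If
$\pFan(C,g)\subseteq\pFan(C',g')$, then $gU_C\subseteq g'U_{C'}$, so
$X_C\subseteq X_{C'}$ and $C=C'$. Moreover, $\bigcup_{D\notin\CF_C}g'D$ is
contained in $\bigcup_{D\notin\CF_C}gD$. Both unions have the same number of
components, so they agree, and the two cells coincide.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
By the following lemma, we may take for $R$ a set of representatives of $W$
in Theorem~\ref{thm:general}. The slice argument in its proof is a variant of
\cite[Lemma 2.1]{Res}.

\begin{lemma}\label{lem:minrank}
If $G/H$ has minimal rank, then $Y=\bigcup_{w\in W}wY^\circ$.
\end{lemma}

\begin{proof}
Put $r:=\rk(G/H')$. Then
$r=\rk(G/H)-\dim\TT=\rk G-\rk H'$, so every $T$-orbit in $G/H'$ has dimension
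at least $r$.

The complement of $\bigcup_wwY^\circ$ is complete and $T$-stable. If it is
non-empty, it contains a $T$-fixed point $y$ by Borel's theorem. Put $O:=Gy$
and $d:=\dim O$. As $Y$ is normal, $y$ has a $T$-stable affine neighborhood
\cite{Sum}. On it, choose $d$ eigenfunctions of $T$ that vanish at $y$ and
restrict to local coordinates of $O$. Let $S$ be an irreducible component
through $y$ of their zero set. Then $S$ is $T$-stable, $\dim S\ge\codim O$,
and $y$ is isolated in $S\cap O$. Near $(1,y)$, the fiber of $G\times S\to Y$
over $y$ is $G_y\times\{y\}$, which has dimension $\dim G-d$. It follows that
\[
\dim\overline{GS}\ \ge\ \dim S+d\ \ge\ \dim Y .
\]
Thus $\dim S=\codim O$, and $S$ meets $G/H'$. Hence $\codim O\ge r$.

By (S4), no orbit has codimension greater than $r$. So $O$ is closed, and is
therefore a flag variety. Its $T$-fixed points form one $W$-orbit, and one of
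them lies in the open $B$-orbit of $O$. That $B$-orbit is contained in
$Y^\circ$, because $Y^\circ\cap O$ is non-empty, open in $O$ and $B$-stable.
Hence $y\in wY^\circ$ for some $w$, a contradiction.
\end{proof}

\section{An example}\label{sec:ex}

We revisit \cite[Example 7.3]{AKP}. The group $G=\GL_2$ acts on
$X=\PP^1\times\PP^2$, where $\PP^2$ is the completion of the standard
representation $\C^2$. The open orbit consists of the pairs $([z],v)$ with
$z,v\in\C^2$ linearly independent, and it is not of minimal rank. The torus
$\TT=\C^*$ rescales $v$. We have $Y=\PP^1\times\PP^1$ with
$\phi([z],v)=([z],[v])$, and the only $G$-stable prime divisor of $Y$ is the
diagonal.

Let $\lambda$ be a $B$-semiinvariant linear form on $\C^2$, and let
$\infty\in\PP^1$ be its zero. The weights of $\lambda(v)$ and
$\det(z,v)/\lambda(z)$ form a basis of $\CX$. In the dual coordinates,
$N=\Z\cdot(1,1)$ and $p(x_1,x_2)=x_2-x_1$, and we take $s^*(x_1,x_2)=x_1$. The
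colors $D_1=\{\lambda(z)=0\}$ and $D_2=\{\lambda(v)=0\}$ give the vectors
$(0,-1)$ and $(1,0)$, so their shifts are $0$ and $1$. The maximal colored
cones are
\[
C_+=\langle(0,1),(1,0)\rangle\ \text{ with color }D_2,\qquad
C_-=\langle(0,1),(-1,-1)\rangle\ \text{ without colors}.
\]
Their slices over $a=1$ equal their tail cones. With $t:=g\infty$ we get
\begin{align*}
\pFan(C_+,g)&=[1,\infty)\otimes(\PP^1\times\{\infty\})
+\emptyset\otimes(\{t\}\times\PP^1),\\
\pFan(C_-,g)&=(-\infty,1]\otimes(\PP^1\times\{\infty\})
+\emptyset\otimes(\{t\}\times\PP^1)+\emptyset\otimes(\PP^1\times\{t\}).
\end{align*}
The sets $gY^\circ=(\PP^1\setminus\{t\})^2$ cover $Y$ exactly when $t$ takes
at least three values. The Weyl group supplies only two, and the resulting
four charts miss two points of $X$. By Theorem~\ref{thm:general}, adding the
cells for any third value of $t$ gives a divisorial fan of $X$.

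\begin{thebibliography}{AHS08}

\bibitem[AH06]{AH}
K.~Altmann and J.~Hausen.
\newblock Polyhedral divisors and algebraic torus actions.
\newblock {\em Math. Ann.}, 334:557--607, 2006.

\bibitem[AHS08]{AHS}
K.~Altmann, J.~Hausen, and H.~S\"u{\ss}.
\newblock Gluing affine torus actions via divisorial fans.
\newblock {\em Transform. Groups}, 13(2):215--242, 2008.

\bibitem[AKP15]{AKP}
K.~Altmann, V.~Kiritchenko, and L.~Petersen.
\newblock Merging divisorial with colored fans.
\newblock {\em Michigan Math. J.}, 64:3--38, 2015. arXiv:1210.4523.

\bibitem[Bri89]{Bri89}
M.~Brion.
\newblock Groupe de Picard et nombres caract\'eristiques des vari\'et\'es
sph\'eriques.
\newblock {\em Duke Math. J.}, 58(2):397--424, 1989.

\bibitem[Bri97]{Bri97}
M.~Brion.
\newblock Vari\'et\'es sph\'eriques.
\newblock Notes de la session de la S.M.F. ``Op\'erations hamiltoniennes et
op\'erations de groupes alg\'ebriques'', Grenoble, 1997.

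\bibitem[Ful98]{Ful}
W.~Fulton.
\newblock {\em Intersection theory}. Second edition, Springer, Berlin, 1998.

\bibitem[Kno91]{Knop}
F.~Knop.
\newblock The Luna--Vust theory of spherical embeddings.
\newblock In {\em Proceedings of the Hyderabad Conference on Algebraic
Groups}, pages 225--249. Manoj Prakashan, Madras, 1991.

\bibitem[Lan20]{Lan}
K.~Langlois.
\newblock On the classification of normal $G$-varieties with spherical orbits.
\newblock {\em Ann. Fac. Sci. Toulouse Math.}, 29(2):271--334, 2020.

\bibitem[LP14]{LP}
K.~Langlois and A.~Perepechko.
\newblock Demazure roots and spherical varieties: the example of horizontal
$\mathrm{SL}_2$-actions.
\newblock arXiv:1406.5744, 2014.

\bibitem[LV83]{LV}
D.~Luna and Th.~Vust.
\newblock Plongements d'espaces homog\`enes.
\newblock {\em Comment. Math. Helv.}, 58:186--245, 1983.

\bibitem[Res10]{Res}
N.~Ressayre.
\newblock Spherical homogeneous spaces of minimal rank.
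\newblock {\em Adv. Math.}, 224(5):1784--1800, 2010.

\bibitem[Sum74]{Sum}
H.~Sumihiro.
\newblock Equivariant completion.
\newblock {\em J. Math. Kyoto Univ.}, 14:1--28, 1974.

\bibitem[Tim08]{Tim08}
D.~A. Timashev.
\newblock Torus actions of complexity one.
\newblock In {\em Toric topology}, volume 460 of {\em Contemp. Math.}, pages
349--364. Amer. Math. Soc., 2008.

\bibitem[Tim11]{Tim11}
D.~A. Timashev.
\newblock {\em Homogeneous spaces and equivariant embeddings}.
\newblock Volume 138 of {\em Encyclopaedia of Mathematical Sciences}.
Springer, 2011.

\end{thebibliography}
\end{document}
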